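\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{hyp}{Hypothesis}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand\R{\mathbb{R}}
\newcommand\Pp{\mathcal{P}}
\newcommand\tX{\tilde{X}}
\newcommand\eps{\varepsilon}
\newcommand\jn{\langle n\rangle}
\begin{document}
\title{The size of distorted plane waves in nonpositive curvature,\\ with and without the pressure condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a nonpositively curved manifold with Euclidean or hyperbolic ends and a hyperbolic trapped set, distorted plane waves $E_h$ are known to stay locally bounded as $h\to0$ when the topological pressure $\Pp(1/2)$ is negative. We compute $\limsup_{h\to0}|E_h(x)|$ and deduce that this condition is also necessary: when it fails, the wave is unbounded at every point.

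We then prove bounds which hold when the condition fails. On surfaces with negative curvature near the trapped set, we show that $E_h=O(h^{1/2-\delta-\eps})$ locally, where $\Pp(\delta)=0$. We also show that $E_h$ is bounded in $L^p_{loc}$ for an explicit range of $p>2$, which contains all finite $p$ when $\delta=1/2$. Arithmetic examples show that boundedness for all finite $p$ is false in dimension three.
\end{abstract}

\section{Introduction}

Let $(X,g)$ be \emph{Euclidean near infinity}: outside a compact set, it consists of finitely many copies of $\R^d\setminus B(0,R_0)$. Choose one of these ends and a direction $\xi\in\mathbb S^{d-1}$. For each $h>0$, the equation
\[
(-h^2\Delta-1)E_h=0
\]
has exactly one solution which differs by an outgoing wave from $e^{ix\cdot\xi/h}$ in the chosen end, and from $0$ in the other ends. This solution is the \emph{distorted plane wave}. We ask how large it can be on compact sets as $h\to0$.

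The answer depends on the \emph{trapped set} $K\subset S^*X$, the union of the geodesics which are bounded in both time directions. When $K$ is hyperbolic, let $\Pp(s)$ be the topological pressure of $-s$ times the logarithm of the unstable Jacobian, and let $\delta\in[0,1)$ be the zero of $\Pp$. Ingremeau proved in \cite[Theorem 1.1]{Ing2} that, in nonpositive curvature, $E_h$ is bounded in $L^\infty_{loc}$ if $\Pp(1/2)<0$, that is, if $\delta<1/2$. In this paper we keep his other assumptions and treat all values of $\delta$. Our first result turns his theorem into an equivalence.

\begin{theorem}\label{thA}
Let $(X,g)$ be Euclidean near infinity, with nonpositive curvature. Assume that $K$ is non-empty and that the curvature is strictly negative near its projection to $X$. For every $\xi$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\Pp(1/2)<0$;
\item[(ii)] $E_h$ is bounded in $L^\infty_{loc}$ as $h\to0$;
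\item[(iii)] there is a point $x\in X$ such that $E_h(x)$ is bounded as $h\to0$.
\end{enumerate}
If $\Pp(1/2)>0$, then for all $x\in X$ and $\eps>0$,
\begin{equation}\label{omega}
\limsup_{h\to0}\ |\log h|^{-1+\frac1{2\delta}+\eps}\,|E_h(x)|=\infty .
\end{equation}
\end{theorem}

This follows from an exact formula for $\limsup|E_h(x)|$, given in Theorem \ref{thlimsup}. The formula also holds with hyperbolic ends, in every dimension, and needs no assumption on resonances.

\paragraph{Bounds without the pressure condition}
Our second result says what replaces the $L^\infty$ bound.

\begin{theorem}\label{thB}
Let $(X,g)$ be as in Theorem \ref{thA}, with $\delta\ge1/2$, and let $\chi\in C_c^\infty(X)$. For all $k\in\mathbb N$ and $\eps>0$, as $h\to0$,
\[
\|\chi E_h\|_{C^k}=O\big(h^{-k-(\delta-1/2)-\eps}\big),
\qquad\text{and}\qquad
\|\chi E_h\|_{L^p}=O(1)\quad\text{if } 2\le p<\frac{\min(2,\,6\delta-2)}{2\delta-1}.
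\]
\end{theorem}

The range of $p$ is never empty, and it is $[2,\infty)$ when $\delta=1/2$. It contains every $p\ge 2$ such that $\Pp(p'/2)<0$, where $1/p+1/p'=1$. The manifolds in these two theorems are necessarily surfaces (Remark \ref{dim2}). Theorem \ref{thLp} extends Theorem \ref{thB} to surfaces with hyperbolic ends, and to many convex co-compact hyperbolic manifolds of higher dimension.

\paragraph{Can all finite exponents be reached?}
In view of Theorem \ref{thA}, the best one could hope for is that $E_h$ is always bounded in $L^p_{loc}$ for all $p<\infty$. We disprove this in Theorem \ref{tharith}: for each $p>6$ it fails on some convex co-compact hyperbolic $3$-manifold. On surfaces with $\delta>1/2$ we do not settle the question, and we do not expect the exponents of Theorem \ref{thB} to be optimal. We also obtain no upper bound in variable curvature when $d\ge3$ and $\delta\ge1/2$.

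\paragraph{Comparison with compact manifolds}
For normalised eigenfunctions on a compact surface of negative curvature, B\'erard's method \cite{Ber} improves the general sup norm bound $h^{-1/2}$ by a logarithmic factor only. Theorem \ref{thB} improves it by the power $h^{1-\delta-\eps}$. This gain disappears as $\delta\to1$, when the system becomes closed.

\paragraph{Relation to other works}
Under the pressure condition, distorted plane waves were described by Guillarmou and Naud \cite{GN} in constant curvature, and by Ingremeau \cite{Ing1,Ing2} in general. The closest work without it is \cite{Ing3}. Assuming a resonance-free strip, Ingremeau proves there that $E_h$ is bounded in $L^2_{loc}$ and has a unique semiclassical measure. His $L^p$ bounds grow like a power of $1/h$ for every $p>2$. For instance, on a hyperbolic surface with $\delta=1/2$, his sup norm bound is $h^{-9/20-\eps}$, while ours is $h^{-\eps}$. To our knowledge, neither the necessity of the pressure condition nor a uniform $L^p$ bound with $p>2$ in its absence was known.

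Our upper bounds rely on the resolvent estimate of Tao \cite{Tao}, which builds on Bourgain--Dyatlov \cite{BD} and Vacossin \cite{Vac}, and on a propagation result of Dyatlov and Guillarmou \cite{DG}. We propagate both the incoming wave and a point source up to the Ehrenfest time, in the spirit of \cite{AN,DG}. The use of Sogge's estimate on small balls comes from \cite{HR,Ing3}.

Our lower bounds combine positivity of the amplitudes with Dirichlet's approximation theorem. This idea is classical in the circle problem, and was used in negative curvature by Phillips--Rudnick \cite{PR} and Jakobson--Polterovich \cite{JP}. The refinement which gives the exponent in \eqref{omega} is Soundararajan's \cite{Sou}. Working at complex energies avoids resolvent estimates, as in \cite{Dya}. The arithmetic example grows for the same reason as the Epstein zeta function of four squares; see \cite{KKL} for Eisenstein series of lattices.

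\paragraph{Organisation of the paper}
Section \ref{sec2} contains our assumptions, and Section \ref{sec3} the general statements. Section \ref{sec4} deals with the classical rays. The lower bounds are proved in Section \ref{sec5} and the upper bounds in Section \ref{sec6}. Appendix \ref{appA} states the analytic results we quote, and Appendix \ref{appB} checks our assumption on quasimodes.

\section{General assumptions}\label{sec2}

\subsection{Assumptions on the manifold}
Let $(X,g)$ be connected and complete, of dimension $d=m+1\ge2$. Let $\pi:\tX\to X$ be its universal cover, with deck group $\Gamma$. The next two hypotheses are in force throughout.

\begin{hyp}\label{H1}
The sectional curvature is nonpositive. Moreover, $X$ is either Euclidean near infinity, or \emph{hyperbolic near infinity}, that is, conformally compact with curvature $-1$ outside a compact set. We set $\kappa=0$ in the first case and $\kappa=1$ in the second.
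\end{hyp}

The curvature and all its derivatives are then bounded, and the injectivity radius is positive. There is a smooth proper function $\zeta$, bounded below, with $|\nabla\zeta|\le1/3$, such that along geodesics
\[
\zeta\ge0\ \text{ and }\ \dot\zeta=0\quad\Longrightarrow\quad\ddot\zeta>0 .
\]
In the ends, one takes an affine function of $|x|$, or of the logarithm of a boundary defining function. We write $X_\nu=\{\zeta\le\nu\}$. For $\nu\ge0$, the set $\tX_\nu=\pi^{-1}(X_\nu)$ is convex. A unit covector with $\zeta\ge0$ and $\dot\zeta\le0$ goes to infinity in the past. After subtracting a constant from $\zeta$, we may assume that $X_0$ contains any given compact set.

\begin{hyp}\label{H2}
The trapped set $K$ is non-empty and is a hyperbolic set for the geodesic flow.
\end{hyp}

For non-empty $K$, this holds if the curvature is negative along its projection. Let $e^{\lambda_T^+(\rho)}$ be the Jacobian of the time $T$ flow on the unstable space at $\rho\in K$. The pressure is
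\[
\Pp(s)=\lim_{\epsilon\to0}\limsup_{T\to\infty}\frac1T\log\ \sup_{\mathcal S}\sum_{\rho\in\mathcal S}e^{-s\lambda_T^+(\rho)},
\]
where $\mathcal S$ runs over the $(\epsilon,T)$-separated subsets of $K$. This function is continuous and strictly decreasing, with $\Pp(0)\ge0$, and $\Pp(1)<0$ by \cite{BR}. Its zero $\delta$ therefore lies in $[0,1)$. In constant curvature $-1$, the dimension of the limit set is $m\delta$.

\begin{remark}\label{dim2}
If $\kappa=0$, then $d=2$. Indeed, when $d\ge3$ an end is simply connected. Each of its lifts is then the exterior of a sphere in $\tX\simeq\R^d$. Two such exteriors meet, so $X=\tX$ and $K$ is empty.
\end{remark}

\subsection{The distorted plane waves}
We use coordinates $(y,t)\in\R^m\times\R$ in which $g=dt^2+e^{2\kappa t}dy^2$. If $\kappa=0$, they are defined on the chosen end, with $t=x\cdot\xi$. If $\kappa=1$, we choose a point $\xi$ of the conformal boundary. We identify a neighbourhood of it with the exterior of a half-ball in the upper half-space, with $\xi=\infty$ and with height $e^{-t}$.

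Let $\chi_0$ be a cut-off supported in the coordinate domain. If $\kappa=0$, it equals $1$ near infinity in the chosen end. If $\kappa=1$, it equals $1$ near $\xi$ and is smooth up to the conformal boundary. Put $P=-\Delta-\kappa m^2/4$. For $\Re\lambda>0$ and $\Im\lambda>0$, set
\[
E^0(\lambda)=\chi_0e^{(i\lambda-\kappa m/2)t},\qquad F(\lambda)=(P-\lambda^2)E^0(\lambda),\qquad E(\lambda)=E^0(\lambda)-(P-\lambda^2)^{-1}F(\lambda).
\]
The function $F(\lambda)$ has compact support if $\kappa=0$. If $\kappa=1$, it is supported where $|y|\le C$ and $t\ge-C$, and is $O(\langle\lambda\rangle e^{-t}|e^{(i\lambda-m/2)t}|)$. In both cases it lies in $L^2$. By the limiting absorption principle, the holomorphic function $\lambda\mapsto E(\lambda,x)$ extends continuously to $\lambda>0$. We set
\[
E_h=E(1/h),\qquad Q=h^2P-1,\qquad\text{so that } QE_h=0 .
\]

For large $T_0$, we have $\chi_0=1$ on $\Omega=\{|y|>T_0\}\cup\{t<-T_0\}$. By increasing $T_0$, we can make $\Omega$ disjoint from any given $X_\nu$.

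\subsection{An assumption on quasimodes}
The following hypothesis is used only for upper bounds.

\begin{hyp}\label{HQ}
For all $\nu$ and $\eps>0$ there is $C$ such that, for small $h$,
\[
\|w\|_{L^2}\le Ch^{-1-\eps}\|Qw\|_{L^2}\qquad\text{for all } w\in C^\infty(X) \text{ supported in } X_\nu.
\]
\end{hyp}

\begin{proposition}\label{propQ}
Hypothesis \ref{HQ} holds in each of the following cases:
\begin{enumerate}
\item[(a)] $\Pp(1/2)<0$;
\item[(b)] $d=2$ and the curvature is negative along the projection of $K$;
\item[(c)] the curvature is $-1$ and the limit set of $\Gamma$ contains no round circle.
\end{enumerate}
\end{proposition}

This is deduced from known resolvent estimates in Appendix \ref{appB}.

\section{Main results}\label{sec3}

\subsection{The rays of the plane wave}
The set $\Omega$ is simply connected. We fix a lift of it to $\tX$, still called $\Omega$. The region $\{t\le-2T_0\}$ is closed and convex in $\tX$, so its outward normal exponential map is a diffeomorphism onto its complement. Hence $(y,t)$ extend to global coordinates on $\tX$, in which the lines $y=\mathrm{const}$ are geodesics. We write $\varphi=t$, which is a convex function with $|\nabla\varphi|=1$, and we define $a>0$ by
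\[
d\mathrm{vol}=a^{-2}\,dy\,dt .
\]
Each $z\in\pi^{-1}(x)$ corresponds to a ray of the incoming wave which reaches $x$, with phase $\varphi(z)$ and amplitude $a(z)$.

\begin{proposition}\label{series}
For $x\in X$ and $s>0$, the series $\sum_{z\in\pi^{-1}(x)}a(z)^{2s}$ converges if and only if $\Pp(s)<0$.
\end{proposition}

\subsection{Quantum results}

\begin{theorem}\label{thlimsup}
For every $x\in X$,
\begin{equation}\label{exact}
\limsup_{h\to0}|E_h(x)|=\sum_{z\in\pi^{-1}(x)}a(z)\ \in(0,\infty].
\end{equation}
This quantity is finite if and only if $\Pp(1/2)<0$. If $\Pp(1/2)>0$, then \eqref{omega} holds.
\end{theorem}

Let $p_d=2(d+1)/(d-1)$. Let $\beta(p)$ be the function which is affine in $1/p$ on $[2,p_d]$ and on $[p_d,\infty]$, with
\[
\beta(2)=\frac{m(\delta-1)}2,\qquad \beta(p_d)=\beta(2)+\frac1{p_d},\qquad \beta(\infty)=m\Big(\delta-\frac12\Big).
\]

\begin{theorem}\label{thLp}
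Suppose that $d=2$ or that the curvature is constant. Suppose also that $\delta\ge1/2$ and that Hypothesis \ref{HQ} holds. Then for $\chi\in C_c^\infty(X)$, $2\le p\le\infty$, $\eps>0$ and small $h$,
\[
\|\chi E_h\|_{L^p}\le C\big(1+h^{-\beta(p)-\eps}\big).
\]
In particular, $E_h$ is bounded in $L^p_{loc}$ if $\beta(p)<0$.
\end{theorem}

The theorem is unconditional in cases (b) and (c) of Proposition \ref{propQ}. Since $\beta(p)\le m(\delta/p'-1/2)$, we have $\beta(p)<0$ whenever $\Pp(p'/2)<0$. When $d=2$,
\[
\beta(p)=\frac{2\delta-1}4-\frac1{2p}\quad(p\le6),\qquad \beta(p)=\delta-\frac12-\frac{3\delta-1}p\quad(p\ge6).
\]
This gives Theorem \ref{thB}, the bounds on derivatives following from elliptic regularity on balls of radius $h$. Theorem \ref{thA} follows from Theorem \ref{thlimsup} and \cite[Theorem 1.1]{Ing2}; the implication (i)$\Rightarrow$(ii) is also recovered in \eqref{abs} below.

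\begin{theorem}\label{tharith}
Let $\Gamma\subset PSL_2(\mathbb Z[i])$ be a torsion-free convex co-compact group whose limit set has dimension $\delta_\Gamma>3/2$, and let $X=\Gamma\backslash\mathbb H^3$. There are $\xi$ and $x$ such that, for every $\eps>0$,
\[
\limsup_{h\to0}\ h^{\delta_\Gamma-3/2-\eps}\,|E_h(x)|=\infty .
\]
For each $p>6$ there is such a group for which $E_h$ is unbounded in $L^p_{loc}$.
\end{theorem}

\section{Proofs of the results concerning the rays}\label{sec4}

\subsection{Fronts and WKB solutions}
For $w\in\tX$, write $d\mathrm{vol}=\Theta(w,\cdot)\,dt\,d\omega$ in polar coordinates at $w$. The function $\Theta$ is symmetric. A \emph{front} $(\phi,\alpha)$ is either the \emph{plane front} $(\varphi,a)$, or a \emph{spherical front} $\big(d(w,\cdot),\Theta(w,\cdot)^{-1/2}\big)$. Spherical fronts are only considered outside a fixed small ball around $w$.

The \emph{rays} of a front are the integral curves of $V=\nabla\phi$. Along them, $U=\nabla^2\phi$ solves the Riccati equation $U'+U^2+\mathrm{Rm}(\cdot,V)V=0$. We have $0\le U\le C$ and $V\log\alpha=-\frac12\operatorname{tr}U$.

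Define $\alpha_0=\alpha$ and $i(2V+\Delta\phi)\alpha_{k+1}=P\alpha_k$. For the plane front, $P\alpha=0$ on $\Omega$, and we take $\alpha_k=0$ there for $k\ge1$. For spherical fronts, the initial values are those of the Hadamard parametrix (Appendix \ref{appA}). For a large integer $M$, put
\begin{equation}\label{wkb}
e_\phi=e^{i\lambda\phi}\sum_{k=0}^M\lambda^{-k}\alpha_k,\qquad\text{so that}\qquad (P-\lambda^2)e_\phi=\lambda^{-M}e^{i\lambda\phi}P\alpha_M .
\end{equation}

\begin{lemma}\label{poly}
The tensors $\nabla\phi$, $\nabla\log\alpha$, $\alpha_k/\alpha$ and each of their covariant derivatives are bounded by $C(2+\max(\phi,0))^C$, uniformly in $w$.
\end{lemma}

\begin{proof}
Differentiate $|\nabla\phi|^2=1$ a number $k\ge3$ of times and commute derivatives. The tensor $T=\nabla^k\phi$ satisfies $\nabla_VT+\mathcal UT=S$, where $\mathcal U$ is the sum of the actions of $U$ on the $k$ indices. The right side $S$ is a polynomial in the curvature, its derivatives, and the derivatives of $\phi$ of order less than $k$. Since $\mathcal U\ge0$, we have $V|T|\le|S|$. The data are bounded on $\{t\le-2T_0\}$, or on a small sphere around $w$. The bounds on $\phi$ follow by induction.

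Similarly, if $Vf=f_1$, then $\nabla^kf$ solves an equation of the same form. Its right side involves $\nabla^kf_1$, the curvature, the derivatives of $\phi$, and $\nabla^if$ for $1\le i<k$. Apply this to $V\log\alpha=-\frac12\Delta\phi$, and then inductively to $2iV(\alpha_{k+1}/\alpha)=\alpha^{-1}P\alpha_k$.
\end{proof}

\subsection{Proof of Proposition \ref{series}}

\begin{lemma}\label{dist}
Fix $\nu\ge0$ and $D>0$.
\begin{enumerate}
\item[(i)] A normal Jacobi field $Y$ along a geodesic segment $[0,T]\to\tX_\nu$ satisfies
\[
|Y(t)|\le Ce^{-c\min(t,T-t)}\max(|Y(0)|,|Y(T)|).
\]
If $|Y|$ is nondecreasing, then $|Y(t)|\le Ce^{-c(t'-t)}|Y(t')|$ for $t\le t'$.
\item[(ii)] Take two segments in $\tX_\nu$ whose initial points, and whose end points, are at distance at most $D$. Let $U_1,U_2$ solve the Riccati equation on their normal bundles, with $0\le U_i\le D$. Then $|\int\operatorname{tr}U_1-\int\operatorname{tr}U_2|\le C$.
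\end{enumerate}
\end{lemma}

\begin{proof}
The function $|Y|$ is convex. There is $T_1$ such that $|Y(t)|\le\frac14\max|Y(t\pm T_1)|$ whenever $[t-T_1,t+T_1]\subset[0,T]$. Otherwise, a limit would give a nonzero bounded normal Jacobi field along a trapped geodesic, contradicting hyperbolicity. Iterating this inequality gives (i).

For (ii) we may assume the segments are long. Join them by a family of segments whose ends move along geodesics, and interpolate the initial values of $U_1,U_2$. Choose the time origins so that the variation field $Y$ is normal. The motion of the ends of the time interval contributes $O(1)$. By (i), $\int(|Y|+|Y'|)\le C$. The variation $\dot U$ solves
\[
\dot U'+U\dot U+\dot UU=O(|Y|+|Y'|).
\]
Jacobi fields with $Z'=UZ$ have nondecreasing norm. By (i), the solutions of the homogeneous equation therefore decay exponentially. Hence $\int|\dot U|\le C$.
\end{proof}

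Put $J=\max(1,\Theta)$. Part (ii) has three consequences in $\tX_\nu$. First, $J(z,z')$ changes by a bounded factor when $z$ and $z'$ move by bounded distances. Second, $J(z,z'')\asymp J(z,z')J(z',z'')$ for $z'\in[z,z'']$. Third, $J\asymp e^{\lambda_T^+}$ along trapped segments.

Fix $o\in\tX_0$. From now on, the centre $w$ of a spherical front lies in a fixed compact subset of $\tX_0$ projecting onto $X_0$, unless stated otherwise. The \emph{source} of the ray through $z\in\tX_\nu$ is $w$ for a spherical front. For the plane front, it is the point of the ray where $t=-2T_0$, with $\Omega$ disjoint from $X_\nu$. All sources lie in one compact set. Applying Lemma \ref{dist} with a larger $\nu$, we get for $z\in\tX_\nu$
\begin{equation}\label{compare}
\alpha(z)^{-2}\asymp J(o,z),\qquad \phi(z)=d(o,z)+O(1),\qquad c\,d(o,z)-C\le\log J(o,z)\le C\,d(o,z)+C .
\end{equation}

\begin{proof}[Proof of Proposition \ref{series}]
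By \eqref{compare}, it suffices to study $\sum_\gamma J(o,\gamma o)^{-s}$. We first check that
\begin{equation}\label{press}
\Pp(s)=\limsup_{T\to\infty}\frac1T\log\sum_{T\le d(o,\gamma o)<T+1}J(o,\gamma o)^{-s}.
\end{equation}
A trapped segment of length $T$ has a lift whose ends are at bounded distance from $o$ and from some $\gamma o$. By convexity of the distance, an $(\epsilon,T)$-separated set gives the same $\gamma$ at most $C_\epsilon$ times. This proves the inequality $\le$.

Conversely, the projection of $[o,\gamma o]$ stays in $X_0$. Outside two end pieces of bounded length, it is thus as close to $K$ as we wish. By the shadowing lemma, it is shadowed there by an orbit in $K$, which has a lift passing at bounded distance from $o$ and $\gamma o$. Among these orbits, choose a maximal $(\epsilon,T)$-separated family, with $\epsilon$ smaller than the injectivity radius. Each member accounts for boundedly many $\gamma$. This proves \eqref{press}, and the series converges if $\Pp(s)<0$.

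Suppose now that the series converges. Let $\mathcal T(T)$ be its sum over $d(o,\gamma o)\ge T$. Choose $D$ such that $\Gamma o$ is $D$-dense in $\tX_0$. Cut $[o,\gamma o]$ at distance $T+D$ from $o$, and replace the cutting point by a nearby point of $\Gamma o$. This gives
\[
\mathcal T(T+T'+2D)\le C\,\mathcal T(T)\,\mathcal T(T').
\]
Since $\mathcal T(T)\to0$, it decays exponentially. By \eqref{press}, $\Pp(s)<0$.
\end{proof}

We call $\ell=-\frac2m\log\alpha$ the \emph{level} of a front. It is nondecreasing along rays. For quantities depending on $n\ge0$, we write $A\lesssim B$ if $A\le C_\eps e^{\eps n}B$ for every $\eps>0$. By Proposition \ref{series} and \eqref{compare}, uniformly for $x\in X_\nu$ and for all fronts,
\begin{equation}\label{count}
\#\{z\in\pi^{-1}(x):\ell(z)\le n\}\lesssim e^{m\delta n},\qquad \sum_{z\in\pi^{-1}(x),\ \ell(z)\ge n}\alpha(z)^2\lesssim e^{m(\delta-1)n}.
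\end{equation}
Moreover, at points of $\tX_\nu$ of level $n+O(1)$, the bounds of Lemma \ref{poly} are $O(\jn^C)$.

\subsection{Distance between rays}
In this subsection, $d=2$ or the curvature is constant. The normal Jacobi equation is then scalar, and $\nabla^2\phi=u\,(g-d\phi^2)$ for a function $u$.

For a unit vector $\omega$ at $x\in\tX$, let $j(t,\omega)$ solve the Jacobi equation along $\exp_x(t\omega)$ with $j(0)=0$ and $j'(0)=1$. Then $\log j$ is the level of the spherical front centred at $x$. When $\omega$ moves at unit speed, $\exp_x(t\omega)$ moves at speed $j$. So Lemma \ref{poly} gives $|\partial_\omega\log j|\le Ct^Cj$, that is,
\begin{equation}\label{lip}
|\partial_\omega(1/j)|\le Ct^C\qquad(t\ge1).
\end{equation}
Consequently, for suitable constants and $t\ge1$,
\begin{equation}\label{shadow}
|\omega-\omega'|\le\frac{c\,t^{-C}}{j(t,\omega)}\quad\Longrightarrow\quad j(t,\omega')\asymp j(t,\omega)\ \text{ and }\ d(\exp_xt\omega,\exp_xt\omega')\le1 .
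\end{equation}

We write $\phi_\gamma=\phi\circ\gamma$. The constants $\nu$ and $C_0$ below are arbitrary but fixed.

\begin{lemma}\label{sep}
Let $n$ be large and $x\in\tX_\nu$. Consider the elements $\gamma$ with $|\ell(\gamma x)-n|\le C_0$.
\begin{enumerate}
\item[(i)] For $\vartheta\ge e^{-n}$, the number of them with $\nabla\phi_\gamma(x)$ in a given cap of radius $\vartheta$ is $\lesssim(\vartheta e^n)^m$.
\item[(ii)] For any two of them, $|\nabla^2(\phi_\gamma-\phi_{\gamma'})(x)|\le Cn^C\big(|\nabla(\phi_\gamma-\phi_{\gamma'})(x)|+e^{-n}\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega_\gamma=-\nabla\phi_\gamma(x)$. The geodesic from $x$ in this direction reaches its source at a time $t_\gamma\le Cn$. This source is at bounded distance from $\gamma^{-1}o$. By \eqref{compare} and the symmetry of $\Theta$, we have $j(t_\gamma,\omega_\gamma)\asymp e^n$.

If $|\omega-\omega_\gamma|\le cn^{-C}e^{-n}$, then by \eqref{shadow} the segment of length $Cn$ in the direction $\omega$ passes at bounded distance from $\gamma^{-1}o$. A given segment does so for $O(n)$ elements $\gamma$. Covering the cap by caps of radius $cn^{-C}e^{-n}$ proves (i).

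For (ii), let $j_1$ solve the Jacobi equation with $j_1(0)=1$ and $j_1'(0)=0$, and put $u(t,\omega)=j_1/j$. The Wronskian identity gives
\[
u(t,\omega)=u(1,\omega)-\int_1^tj(s,\omega)^{-2}\,ds .
\]
By \eqref{lip}, $u(t,\cdot)$ is $Ct^C$-Lipschitz.

Write $\nabla^2\phi_\gamma(x)=u_\gamma(g-d\phi_\gamma^2)$. Along the direction $\omega_\gamma$, the Jacobi field $j_1-u_\gamma j$ is that of the front, run backwards. It therefore stays in $[0,1]$ up to time $t_\gamma$. Hence $|u(t_\gamma,\omega_\gamma)-u_\gamma|\le Ce^{-n}$. For $t=\max(t_\gamma,t_{\gamma'})$, the integral formula then gives $|u(t,\omega_\gamma)-u_\gamma|\le Ce^{-n}$, and likewise for $\gamma'$. Thus $|u_\gamma-u_{\gamma'}|\le Cn^C|\omega_\gamma-\omega_{\gamma'}|+Ce^{-n}$, which implies (ii).
\end{proof}

The next lemma says that little flux is carried by rays which meet another front almost head on.

\begin{lemma}\label{flux}
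Let $(\phi,\alpha)$ and $(\phi',\alpha')$ be fronts with levels $\ell$ and $\ell'$. Let $n$ be large and $e^{-n}\le\vartheta\le1$. Let $A$ be the set of $z\in\tX_\nu$ such that $|\ell(z)-n|\le C_0$ and such that, for some $\gamma$,
\[
|\ell'(\gamma z)-n|\le C_0\quad\text{and}\quad|\nabla\phi(z)+\nabla\phi'_\gamma(z)|\le\vartheta .
\]
Then $\int_A\alpha^2\,d\mathrm{vol}\lesssim(e^n/\vartheta)^{m(\delta-1)}$.
\end{lemma}

\begin{proof}
If $1/\vartheta$ is at most a fixed power of $n$, this follows from \eqref{count}. Otherwise, let $z\in A$ and $\omega=-\nabla\phi'_\gamma(z)$. The geodesic in the direction $\omega$ stays in a fixed $\tX_{\nu'}$ until it reaches its source, where $j\asymp e^n$. Before that, there is a time $1\le t\le Cn$ with $j(t,\omega)=cn^{-C}/\vartheta$.

By \eqref{shadow}, the point $z'$ at distance $t$ after $z$ on the ray of $\phi$ lies in $\tX_{\nu'+1}$. By \eqref{shadow} and Lemma \ref{dist}(ii), it satisfies $e^{\ell(z')}\ge L:=c'n^{-C}e^n/\vartheta$. So every ray which meets $A$ spends a time at least $1$ in
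\[
A'=\tX_{\nu'+2}\cap\{e^\ell\ge L\},
\]
and a time $O(n)$ in $A$. The measure $\alpha^2d\mathrm{vol}$ is the product of $dt$ and a measure on the set of rays. Hence $\int_A\alpha^2\le Cn\int_{A'}\alpha^2$. The last integral is $\lesssim L^{m(\delta-1)}$ by \eqref{count}.
\end{proof}

\section{Lower bounds}\label{sec5}

We write $\pi_*v(x)=\sum_{z\in\pi^{-1}(x)}v(z)$. In this section we fix $x\in X$ and put $f(\lambda)=E(\lambda,x)$. Sums over $z$ run over $\pi^{-1}(x)$.

\subsection{Averages in the frequency}

\begin{lemma}\label{upper}
There is $\sigma>0$ such that, for $\Im\lambda=\sigma$ and $\Re\lambda\ge1$,
\[
f(\lambda)=\sum_za(z)e^{i\lambda\varphi(z)}+O(|\lambda|^{-1}),
\]
and the series converges absolutely. In constant curvature there is no remainder.
\end{lemma}

\begin{proof}
Let $W=\pi_*e_\varphi$, with $M=d$ in \eqref{wkb}. On $\Omega$ we have $e_\varphi=E^0$ and $P\alpha_M=0$. The complement of $\Omega$ in $\tX$ is the tube $\{|y|\le T_0,\ t\ge-T_0\}$. On it, $d(o,\cdot)\le t+C$, and by Lemma \ref{poly} the $\alpha_k$ and their derivatives grow at most polynomially in $t$. The volume of $B(o,T)$ and the multiplicity of $\pi$ on it are $O(e^{CT})$.

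For $\sigma$ large, the factor $e^{-\sigma t}$ therefore makes the series converge. It also gives $W-E^0\in L^2(X)$, and $(P-\lambda^2)W=O(|\lambda|^{-M})$ in $L^2\cap L^\infty$. Thus $E(\lambda)-W$ lies in the domain of $P$, and
\[
E(\lambda)-W=-(P-\lambda^2)^{-1}(P-\lambda^2)W=O_{L^2}(|\lambda|^{-M-1}).
\]
By \eqref{ell}, $f(\lambda)=W(x)+O(|\lambda|^{-1})$. The terms of $W$ with $k\ge1$ are also $O(|\lambda|^{-1})$. In constant curvature, $Pa=0$ everywhere, so these terms vanish and $E(\lambda)=W$.
\end{proof}

All the lower bounds we claim are trivially true if $f$ is not polynomially bounded on $[1,\infty)$. \emph{For the rest of this section we assume that it is.} Let $G_L(\mu)=(2\pi L^2)^{-1/2}e^{-\mu^2/2L^2}$.

\begin{lemma}\label{gauss}
For $\mu$ large, $\mu^{-1}\le L\le\mu/\log\mu$ and $\tau\in\R$,
\begin{equation}\label{avg}
\int_{\mu/2}^{3\mu/2}f(\lambda)e^{-i\lambda\tau}G_L(\lambda-\mu)\,d\lambda
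=\sum_za(z)e^{i\mu(\varphi(z)-\tau)}e^{-L^2(\varphi(z)-\tau)^2/2}+O\big(e^{\sigma|\tau|+\sigma^2/2L^2}\mu^{-1}\big).
\end{equation}
In constant curvature, $\mu^{-1}$ in the remainder can be replaced by any power of $\mu^{-1}$.
\end{lemma}

\begin{proof}
The spectral theorem and \eqref{ell} give $|f(\lambda)|\le C|\lambda|^d/\Im\lambda$ for $\Re\lambda\ge1$ and $0<\Im\lambda\le\sigma$. Apply the maximum principle to $(\lambda-\mu)(\lambda-\mu-2)f(\lambda)$ on the rectangle $[\mu,\mu+2]+i[0,\sigma]$. On the vertical sides, the polynomial factor cancels $1/\Im\lambda$. It follows that $f$ is polynomially bounded on $\{\Re\lambda\ge2,\ 0\le\Im\lambda\le\sigma\}$.

Now move the contour in \eqref{avg} to $\Im\lambda=\sigma$. On the vertical sides, $|G_L|\le\mu\,e^{\sigma^2/2L^2}e^{-(\log\mu)^2/8}$, so they contribute to the remainder. On the top side, insert Lemma \ref{upper} and use $\int_\R|G_L(s+i\sigma)|\,ds=e^{\sigma^2/2L^2}$. Finally, extend the integral of the series to the whole line and integrate term by term.
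\end{proof}

\subsection{The lower bounds in Theorem \ref{thlimsup}}
By Dirichlet's theorem and a diagonal argument, there is a sequence $\mu\to\infty$ along which $e^{i\mu\varphi(z)}\to1$ for every $z$. Take $\tau=0$ and $L$ fixed in \eqref{avg}. By dominated convergence,
\begin{equation}\label{real}
\limsup_{\lambda\to\infty}\Re f(\lambda)\ge\sum_za(z)e^{-L^2\varphi(z)^2/2}.
\end{equation}
Letting $L\to0$ gives the inequality $\ge$ in \eqref{exact}. By Proposition \ref{series}, this proves \eqref{exact} when $\Pp(1/2)\ge0$. The case $\Pp(1/2)<0$ is completed in Section \ref{secrem}.

Suppose now that $\delta>1/2$, and let $0<\eps<\delta-1/2$. By Proposition \ref{series}, for infinitely many $n$ there is a set $\mathcal M$ of $\lceil e^{(\delta-\eps)n}\rceil$ points $z$ with $a(z)\ge e^{-n/2}$. On $\mathcal M$ we have $|\varphi|\le Cn$ by \eqref{compare}. Take $L=1/n$, and put
\[
c_z=a(z)e^{-\varphi(z)^2/2n^2},\qquad D(\mu)=\sum_zc_z\cos(\mu\varphi(z)).
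\]
Then $\sum_{\mathcal M}c_z\ge ce^{(\delta-\eps-1/2)n}$ and $D(0)\le e^{Cn^2}$.

Let $q=\lceil e^{n^3}\rceil$. Dirichlet's theorem gives $\mu_0\in[q,q(7q)^{\#\mathcal M}]$ such that $\mu_0\varphi(z)$ is within $1/q$ of $2\pi\mathbb Z$ for all $z\in\mathcal M$. The Fej\'er kernel of order $q$ is nonnegative, and is at least $q/2$ on $[-1/q,1/q]$. Hence
\[
\sum_{|l|<q}\Big(1-\frac{|l|}q\Big)D(l\mu_0)\ge\frac q2\sum_{\mathcal M}c_z .
\]
The term $l=0$ is $o(q)$. So $D(\mu)\ge\frac14\sum_{\mathcal M}c_z$ for some $\mu=l\mu_0$ with $1\le l<q$. Since $\mu\ge q$, the remainder in \eqref{avg} is $o(1)$. We obtain $\lambda\in[\mu/2,3\mu/2]$ with
\[
|f(\lambda)|\ge ce^{(\delta-\eps-1/2)n},\qquad \log\lambda\le Cn^3e^{(\delta-\eps)n}.
\]
As $\eps$ is arbitrary, this proves \eqref{omega}.\qed

\begin{remark}
In the setting of Theorem \ref{thB}, $f$ is polynomially bounded, so \eqref{real} shows that $\Re E_h(x)$ is unbounded. By \eqref{ell}, the upper bound in the small-scale equidistribution theorem \cite[Theorem 1.2]{Ing2} then fails on balls of radius $Ch$. The pressure condition is thus necessary for that theorem too.
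\end{remark}

\subsection{Proof of Theorem \ref{tharith}}
The domain of discontinuity of $\Gamma$ contains a point of $\mathbb Q(i)$. After conjugating in $PSL_2(\mathbb Z[i])$, we may assume that it contains $\xi=\infty$. Let $x$ be the projection of the point $(0,1)$ of the upper half-space. If $\gamma$ has bottom row $(\gamma_{21},\gamma_{22})$, the height of $\gamma(0,1)$ is $(|\gamma_{21}|^2+|\gamma_{22}|^2)^{-1}$, the inverse of an integer. Here $a=e^{-\varphi}$ is the height. The series of Lemma \ref{upper} is therefore
\[
\sum_{k\ge1}r(k)k^{-1+i\lambda},\qquad r(k)\in\mathbb N .
\]
By Proposition \ref{series}, the abscissa of convergence of $\sum r(k)k^{-s}$ is $2\delta=\delta_\Gamma$. So for infinitely many $N$,
\[
\sum_{N\le k<2N}r(k)/k\ge N^{\delta_\Gamma-1-\eps}.
\]

Take $L=N\log N$, $\mu=L(\log L)^2$ and $B(\lambda)=\sum_{N\le k<2N}k^{-i\lambda}$. Sum \eqref{avg} over $\tau=\log k$ with $N\le k<2N$. For $k'\ne k$ we have $L|\log(k'/k)|\ge\frac13\log N$. The off-diagonal terms thus contribute $o(1)$, and
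\[
\int_{\mu/2}^{3\mu/2}fB\,G_L(\cdot-\mu)=\sum_{N\le k<2N}\frac{r(k)}k+o(1),\qquad \int_\R|B|^2G_L(\cdot-\mu)=N+o(1).
\]
By the Cauchy--Schwarz inequality, $|f(\lambda)|\ge cN^{\delta_\Gamma-3/2-\eps}$ for some $\lambda\in[\mu/2,3\mu/2]$. As $\mu=N^{1+o(1)}$, the first statement follows.

By \eqref{ell}, $E_h$ is then unbounded in $L^p_{loc}$ as soon as $3/p<\delta_\Gamma-3/2$. L.~Bowen proved that every lattice of $PSL_2(\mathbb C)$ contains free convex co-compact subgroups with $\delta_\Gamma$ arbitrarily close to $2$ \cite[Theorem 1.4 and Remark 1]{Bow}. This gives every $p>6$.\qed

\section{Upper bounds}\label{sec6}

We now assume Hypothesis \ref{HQ} and take $\lambda=1/h$. It suffices to prove bounds on $X_0$. Fix $C_1$; the integer $n$ satisfies $0\le n\le C_1|\log h|$. We call a quantity \emph{negligible} if it is $O(h^{M'})$, where $M'\to\infty$ as the order $M$ in \eqref{wkb} tends to infinity.

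\subsection{The remainder of the ray expansion}\label{secrem}
Let $\theta\in C^\infty(\R)$ equal $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. Let $\psi=\psi_0(\zeta)$ equal $1$ on $X_1$ and be supported in $X_2$. Consider the compact set of incoming covectors
\[
\mathcal I=\{\rho\in S^*X:\ 0\le\zeta\le4,\ \dot\zeta\le0\}.
\]
It has a compact neighbourhood $\mathcal I'$ whose points go to infinity in the past, uniformly. A point $z$ with $(\pi z,d\varphi(z))\in\mathcal I'$ is therefore at bounded distance from its source. These points form a compact set $Z\subset\tX$. Fix $n_0$ such that the level $\ell$ of the plane front is less than $n_0$ on $Z$, and put
\[
W_n=\pi_*\big(\theta(\ell-n_0-n)e_\varphi\big),\qquad f_n=h^{-1}\pi_*\big([Q,\theta(\ell-n_0-n)]e_\varphi\big),\qquad R_n=E_h-W_n .
\]
On compact sets, these sums have $O(h^{-C})$ terms by \eqref{count}. By \eqref{wkb} and Lemma \ref{poly}, $QR_n+hf_n$ is negligible.

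\begin{lemma}\label{rem}
The function $R_n$ is negligible microlocally near $\mathcal I$. For every $\eps>0$, up to a negligible term,
\[
\|R_n\|_{L^2(X_3)}\le Ch^{-\eps}\|f_n\|_{L^2(X_4)} .
\]
\end{lemma}

\begin{proof}
Let $\mathcal N=1+\|E_h\|_{L^2(X_3)}$. We first prove both statements with errors which are negligible multiples of $\mathcal N$. Away from $S^*X$, both $E_h$ and $W_n$ are microlocally negligible in this sense.

Let $\rho\in\mathcal I$. Far enough in the past along its orbit, $E_h-E^0$ is microlocally negligible, by the result of \cite{DG} recalled in Appendix \ref{appA}. If $\rho$ is not on a ray of $\varphi$, then so is $E^0$, and by propagation of singularities $E_h$ is negligible near $\rho$.

If $\rho=(\pi z,d\varphi(z))$, then $z$ is unique, because $\pi$ is injective on $\Omega$. We propagate $E_h\circ\pi-e_\varphi$ along the ray in $\tX$, starting in $\Omega$. It follows that, microlocally near $\rho$, $E_h$ equals the term of $W_n$ which corresponds to $z$.

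In both cases, the other terms of $W_n$ have their covectors at a distance from $\rho$ which is bounded below, since $Z$ is compact. Their sum is negligible near $\rho$ by non-stationary phase. This proves the first statement.

Write $R=R_n$ and $\Lambda=h^{-1}\|QR\|_{L^2(X_4)}$. Norms without subscript are in $L^2(X_3)$, and we omit negligible terms. Choose a nonincreasing function $\psi_1$ with $\psi_1'$ supported in $(0,3)$, $\psi_1(3)=0$, and $\psi_1'<0$ on $[1,2]$. By Green's formula,
\[
\Big|\Big(\frac ih[Q,\psi_1(\zeta)]R,R\Big)_{L^2}\Big|\le C\Lambda\|R\| .
\]
On $S^*X$, the symbol of this commutator is $2\psi_1'\dot\zeta$. Outside a neighbourhood of $\mathcal I$, it is at most $-c\,|\psi_0'\dot\zeta|^2$. The sharp G\aa rding inequality gives
\[
\|h^{-1}[Q,\psi]R\|^2\le C\Lambda\|R\|+Ch\|R\|^2 .
\]
Every backward orbit starting over $X_3$ reaches $\mathcal I$ or $S^*X_0$ before leaving $X_3$. By propagation of singularities, $\|R\|\le C\|\psi R\|+C\Lambda$. Applying Hypothesis \ref{HQ} to $\psi R$, we get
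\[
\|R\|\le Ch^{-\eps}\big(\Lambda+(\Lambda\|R\|)^{1/2}+h^{1/2}\|R\|\big),
\]
and so $\|R\|\le Ch^{-2\eps}\Lambda$. Taking $n=0$ shows that $\mathcal N=O(h^{-2\eps})$. The errors are therefore negligible.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thlimsup}]
Suppose that $\delta<1/2$. Hypothesis \ref{HQ} holds by Proposition \ref{propQ}(a). By \eqref{count}, $\|f_n\|_{L^\infty(X_4)}\lesssim e^{m(\delta-1/2)n}$. This is $O(h^{d+1})$ for $n=\lfloor C_1|\log h|\rfloor$ with $C_1$ large. Lemma \ref{rem} and \eqref{ell} give $R_n=O(h)$ on $X_0$. The terms with $k\ge1$ in \eqref{wkb}, and the rays of level larger than $n$, also contribute $O(h)$. Thus, uniformly on $X_0$,
\begin{equation}\label{abs}
E_h=\pi_*\big(ae^{i\varphi/h}\big)+O(h).
\end{equation}
This is the expansion of \cite{Ing2}, written on the universal cover. It gives the inequality $\le$ in \eqref{exact}.
\end{proof}

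\subsection{Sums of rays of a given level}
From now on we make the assumptions of Theorem \ref{thLp}. Fix a small $\eta>0$ and let
\[
N=\lfloor(1-2\eta)|\log h|\rfloor,\qquad 0\le n\le N .
\]
A \emph{packet of level $n$} for a front $\phi$ is a function $\pi_*(be^{i\phi/h})$ such that, on $\tX_5$,
\[
\operatorname{supp}b\subset\{|\ell-n|\le C_0\},\qquad |\nabla^kb|\le C_k\jn^{C_k}e^{-mn/2}\quad\text{for all }k .
\]
For a spherical front we also require $\ell\ge0$ on $\operatorname{supp}b$. The functions $f_n$ and $u_n=W_{n+1}-W_n$ are packets of level $n$, and $W_0$ is a packet of level $0$. If $u$ is a packet, so is $h^{-1}Qu$. We write $b_\gamma=b\circ\gamma$.

\begin{lemma}\label{ortho}
Let $x\in\tX_4$ and $he^n\le r\le e^{-\eta n}$. For every finite set $\mathcal S\subset\Gamma$,
\[
\int_{B(x,2r)}\Big|\sum_{\gamma\in\mathcal S}b_\gamma e^{i\phi_\gamma/h}\Big|^2\lesssim r^de^{-mn}\,\#\mathcal S .
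\]
\end{lemma}

\begin{proof}
For bounded $n$ there are boundedly many nonzero terms, so we may take $n$ large. We may also assume that $|\ell(\gamma x)-n|\le C_0+1$ for all $\gamma\in\mathcal S$. Insert a cut-off to $B(x,3r)$ and expand the square. Each term is $\lesssim r^de^{-mn}$.

Consider a pair with $\vartheta:=|\nabla\Psi(x)|\ge e^{-n}$, where $\Psi=\phi_\gamma-\phi_{\gamma'}$. On a ball of radius $cn^{-C}$ around $x$, both levels stay $n+O(1)$. Lemma \ref{sep}(ii) and Gronwall's lemma give $\vartheta/2\le|\nabla\Psi|\le2\vartheta$ on such a ball, after shrinking it. Interpolate this with the bounds of Lemma \ref{poly} on derivatives of very high order. Since $\vartheta\ge e^{-n}$, we get $|\nabla^k\Psi|\lesssim\vartheta$ for every $k\ge1$.

Now $r\le e^{-\eta n}$. After rescaling $B(x,3r)$ to unit size, the function $\Psi/(r\vartheta)$ therefore has bounded derivatives, and its gradient is bounded below. Integrating by parts $m+1$ times, we find that the term is
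\[
\lesssim r^de^{-mn}\Big(\frac h{r\vartheta}\Big)^{m+1}\le r^de^{-mn}(e^n\vartheta)^{-m-1}.
\]
For fixed $\gamma$, sum over $\gamma'$ in dyadic ranges of $\vartheta$, using Lemma \ref{sep}(i). The result, including the pairs with $\vartheta<e^{-n}$, is $\lesssim r^de^{-mn}$.
\end{proof}

\begin{lemma}\label{packet}
A packet $u$ of level $n$ satisfies $\|u\|_{L^p(X_4)}\lesssim e^{n\beta(p)}$ for $2\le p\le\infty$.
\end{lemma}

\begin{proof}
For $p=\infty$ this follows from \eqref{count}. Take $r=he^n$. By Lemma \ref{ortho} and \eqref{count}, the quadratic means of $u$ and of $h^{-1}Qu$ on every ball of radius $2r$ centred in $X_4$ are $\lesssim e^{n\beta(2)}$. This gives $p=2$. By \eqref{sogge}, the $L^{p_d}$ mean of $u$ on every such ball of radius $r$ is $\lesssim e^{n/p_d}e^{n\beta(2)}$. This gives $p=p_d$. H\"older's inequality gives the other exponents.
\end{proof}

We use the bilinear pairing $\langle u,v\rangle=\int_X\psi uv$. The following estimate is the main point. For $n<N$ it improves on the Cauchy--Schwarz inequality.

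\begin{lemma}\label{pair}
Let $u$ and $v$ be packets of level $n$, for the plane front and for a spherical front respectively. Then $|\langle u,v\rangle|\le Ch^{m(1-\delta)-C\eta}$.
\end{lemma}

\begin{proof}
Denote the two fronts by $\phi$ and $\phi'$. By a partition of unity, the pairing is a sum over $(\gamma,\gamma')$ of oscillatory integrals with phase $\Psi=\phi_\gamma+\phi'_{\gamma'}$.

\emph{First case: $e^n\le h^{-1/2}$.} Where $|\nabla\Psi|\ge1/2$, non-stationary phase applies. Where $|\nabla\Psi|\le1$, we have $g(\nabla\phi_\gamma,\nabla\phi'_{\gamma'})\le-1/2$. There, the Hessian of the restriction of $\Psi$ to the sphere $\{\phi'_{\gamma'}=t\}$ is
\[
\nabla^2\phi_\gamma-g(\nabla\phi_\gamma,\nabla\phi'_{\gamma'})\,\nabla^2\phi'_{\gamma'}\ \ge\ \frac1{2t}\ \ge\ \frac c{\jn}.
\]
All derivatives of $\Psi$ are $O(\jn^C)$. Stationary phase on these spheres, in balls of radius $\jn^{-C}$, shows that each integral is $\lesssim h^{m/2}e^{-mn}$. By \eqref{count} there are $\lesssim e^{2m\delta n}$ pairs. Since $\delta\ge1/2$, the total is
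\[
\lesssim h^{m/2}e^{m(2\delta-1)n}\le h^{m(1-\delta)} .
\]

\emph{Second case: $e^n>h^{-1/2}$.} Let $r=h^{1-\eta}e^n$, so that $h^{1/2-\eta}\le r\le e^{-\eta n}$. Take a partition of unity subordinate to balls $B$ of radius $r$ with bounded overlap, and fix a lift of each ball. Divide the unit sphere at its centre $x_B$ into cells of size $\asymp r$.

Among the terms which do not vanish on $B$, let $N_{B,I}$ be the number of $\gamma$ with $\nabla\phi_\gamma(x_B)$ in the cell $I$. Let $N'_{B,I'}$ be the number of $\gamma'$ with $-\nabla\phi'_{\gamma'}(x_B)$ in the cell $I'$. Call $I$ and $I'$ \emph{neighbours} if their distance is at most $C_2r$.

The Hessians of the fronts are bounded. If $C_2$ is large and the cells are not neighbours, then $|\nabla\Psi|\ge r$ on $B$. Each integration by parts gains $h/r^2\le h^{2\eta}$, up to logarithms, so these terms contribute $O(h^\infty)$.

For neighbouring cells we use the Cauchy--Schwarz inequality and Lemma \ref{ortho}. Each cell has boundedly many neighbours, so their contribution is
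\[
\lesssim r^de^{-mn}\sum_{B,I,I'}\big(N_{B,I}N'_{B,I'}\big)^{1/2}
\le C\Big(r^de^{-mn}{\sum_{B,I}}^{*}N_{B,I}\Big)^{1/2}\Big(r^de^{-mn}{\sum_{B,I'}}^{*}N'_{B,I'}\Big)^{1/2}.
\]
A star restricts the sum to cells which have a neighbour occupied by the other front.

For each $\gamma$ counted in the first starred sum, the ball $\gamma B$ lies in the set $A$ of Lemma \ref{flux}, with $\vartheta=Cr\ge e^{-n}$. These balls have bounded overlap, and $\alpha^2\asymp e^{-mn}$ on them. Hence
\[
r^de^{-mn}{\sum_{B,I}}^{*}N_{B,I}\le C\int_A\alpha^2\lesssim(e^n/r)^{m(\delta-1)}=h^{(1-\eta)m(1-\delta)} .
\]
The second starred sum is bounded in the same way, by exchanging the fronts.
\end{proof}

\subsection{Proof of Theorem \ref{thLp}}
By Lemmas \ref{rem} and \ref{packet},
\begin{equation}\label{tail}
\|R_N\|_{L^2(X_3)}+h^{-1}\|QR_N\|_{L^2(X_3)}\le Ch^{-\beta(2)-C\eta}.
\end{equation}

\paragraph{The case $p=\infty$}
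Let $x\in X_0$. Let $(\phi',\alpha')$ be the spherical front centred at a lift of $x$, with level $\ell'$. Define the packets
\[
g_n=h^{-1}\pi_*\big([Q,\theta(\ell'-n)]e_{\phi'}\big),\qquad v_n=\pi_*\big((\theta(\ell'-n-1)-\theta(\ell'-n))e_{\phi'}\big).
\]
Equalities below hold up to negligible terms, uniformly in $x$. We have $Qv_n=h(g_{n+1}-g_n)$.

Since $j(t,\omega)\ge t$, the function $g_0$ is supported in $B(x,3)\subset X_1$. Let $H$ be the Hadamard parametrix of Appendix \ref{appA}. Pairing $E_h\circ\pi$ with $Q(\theta(\ell')H)$ gives zero, and so
\begin{equation}\label{repro}
E_h(x)=-c_dh^{-m/2}\langle E_h,g_0\rangle=-c_dh^{-m/2}\big(\langle W_0,g_0\rangle+\langle R_0,g_0\rangle\big).
\end{equation}

We now raise the levels of both fronts together. By Green's formula,
\[
\langle R_{n+1},g_{n+1}-g_n\rangle=h^{-1}\langle R_{n+1},Qv_n\rangle=-\langle f_{n+1},v_n\rangle+h^{-1}\int_Xv_n\,[Q,\psi]R_{n+1}.
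\]
Geodesics issued from $x\in X_0$ have $\dot\zeta>0$ on the support of $d\psi$. Over this set, $\overline{v_n}$ is thus microlocalised in $\mathcal I$. By Lemma \ref{rem}, the last integral is negligible. Since $R_n=R_{n+1}+u_n$, we get
\[
\langle R_n,g_n\rangle=\langle R_{n+1},g_{n+1}\rangle+\langle u_n,g_n\rangle+\langle f_{n+1},v_n\rangle .
\]
Summing over $n$, we obtain
\[
\langle R_0,g_0\rangle=\langle R_N,g_N\rangle+\sum_{n=0}^{N-1}\big(\langle u_n,g_n\rangle+\langle f_{n+1},v_n\rangle\big).
\]
By \eqref{tail} and Lemma \ref{packet}, the first term is $O(h^{m(1-\delta)-C\eta})$. Lemma \ref{pair} gives the same bound for each of the $O(|\log h|)$ other terms, and for $\langle W_0,g_0\rangle$. Inserting this in \eqref{repro} yields
\begin{equation}\label{sup}
\|E_h\|_{L^\infty(X_0)}\le Ch^{-m/2+m(1-\delta)-C\eta}=Ch^{-\beta(\infty)-C\eta}.
\end{equation}

\paragraph{The case $p<\infty$}
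Write $E_h=W_0+\sum_{n<N}u_n+R_N$. We claim that
\[
\|R_N\|_{L^p(X_0)}\le Ch^{-\beta(p)-C\eta}.
\]
For $p=2$ this is \eqref{tail}. For $p=p_d$ it follows from \eqref{tail} and \eqref{sogge} with $r$ fixed. For $p=\infty$ it follows from \eqref{sup} and Lemma \ref{packet}. H\"older's inequality gives the other exponents. By Lemma \ref{packet}, we conclude that
\[
\|E_h\|_{L^p(X_0)}\le C\sum_{n=0}^{N}e^{n(\beta(p)+\eta)}+Ch^{-\beta(p)-C\eta}.
\]
The constant multiplying $\eta$ in the exponent depends only on $d$. Taking $\eta$ small proves the theorem.\qed

\appendix
\section{Analytic results used in the proofs}\label{appA}

For wave front sets, elliptic and propagation estimates, and the sharp G\aa rding inequality, we refer to \cite[Appendix E]{DZw}. We also use the following four facts. All constants are locally uniform in the base point.

\paragraph{Elliptic estimate}
For $|\lambda|\ge1$, $p\ge2$ and $B=B(x,1/|\lambda|)$, the interior estimate on a rescaled ball gives
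\begin{equation}\label{ell}
|u(x)|\le C|\lambda|^{d/p}\|u\|_{L^p(B)}+C|\lambda|^{-2}\|(P-\lambda^2)u\|_{L^\infty(B)}.
\end{equation}

\paragraph{Sogge's estimate}
For $h\le r\le r_0$,
\begin{equation}\label{sogge}
r^{-d/p_d}\|u\|_{L^{p_d}(B(x,r))}\le C\Big(\frac rh\Big)^{1/p_d}r^{-d/2}\Big(\|u\|_{L^2(B(x,2r))}+\frac rh\|Qu\|_{L^2(B(x,2r))}\Big).
\end{equation}
This is the estimate of \cite{Sog}, in the quasimode form of \cite{KTZ}, applied with parameter $h/r$ to the metric $r^{-2}g$. These metrics form a bounded family in $C^\infty$ on their balls of radius $2$.

\paragraph{Hadamard parametrix}
Let $w\in\tX$ and $\phi=d(w,\cdot)$. Hadamard's construction \cite[\S17.4]{Hor} and the asymptotics of Hankel functions give a distribution $H$ on $B(w,4)$ and a constant $c_d\neq0$ with the following properties. The function $QH-c_d^{-1}h^{(d+1)/2}\delta_w$ is negligible in $L^\infty$. Outside any fixed neighbourhood of $w$, the function $H-e_\phi$ is negligible in $C^2$, for suitable smooth initial values of the $\alpha_k$.

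\paragraph{The scattered wave is outgoing}
Suppose $X_0$ is large enough. Dyatlov and Guillarmou \cite[\S2 and assumption (A6)]{DG} prove, with no assumption on the resolvent, that
\[
(E_h-E^0)\big/\big(1+\|E_h\|_{L^2(X_0)}\big)
\]
is $h$-tempered, with wave front set in $S^*X$. They also prove that the backward orbit of each point of this wave front set either is bounded, or meets $\{(x,dt):x\in\operatorname{supp}d\chi_0\}$. Their convention is the complex conjugate of ours. In the Euclidean case their proof uses only the free resolvent in the end, so it applies to each of several ends.

\section{Proof of Proposition \ref{propQ}}\label{appB}

A compactly supported $w$ is the image of $(P-\lambda^2)w$ under the outgoing resolvent. Hypothesis \ref{HQ} therefore follows from the bound
\begin{equation}\label{res}
\|\chi(P-\lambda^2-i0)^{-1}\chi\|_{L^2\to L^2}=O(\lambda^{-1+\eps})\qquad(\lambda\to+\infty),
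\end{equation}
for all $\chi\in C_c^\infty(X)$ and $\eps>0$. In case (a), \eqref{res} is proved in \cite{NZ} for Euclidean ends and in \cite[Theorem 6.1]{DV} for hyperbolic ends. In case (c), the limit set satisfies a fractal uncertainty principle by \cite{Coh} and \cite[Appendix]{Tao}, and this implies \eqref{res} by \cite{DZa}.

For case (b), we use the main theorem of \cite{Tao}. It gives \eqref{res}, with $\lambda^{-1}\log\lambda$ on the right, on every even asymptotically hyperbolic surface of strictly negative curvature. We construct such a surface $X'$ which contains a neighbourhood of the projection $K_X$ of $K$. We may assume that $\nu=0$.

Let $\mathrm k$ be the curvature and $Y=\{\mathrm k=0\}\cap X_0$. This compact set is disjoint from $K_X$. Solve $\Delta f=1$ on a bounded smooth neighbourhood of $Y$ whose closure avoids $K_X$, and multiply by a cut-off. This gives $f\in C_c^\infty(X\setminus K_X)$ with $\Delta f=1$ near $Y$. For small $\tau>0$, the curvature $e^{-2\tau f}(\mathrm k-\tau\Delta f)$ of $e^{2\tau f}g$ is negative on $X_0$, and $\partial X_0$ remains strictly convex.

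Near each boundary circle, this metric is $dr^2+S(r,\vartheta)^2d\vartheta^2$, with $\partial_rS>0$ and $\partial_r^2S>0$. Extend $S$ to $r\ge0$ so that $\partial_r^2S>0$, and so that $S=\cosh r$ for $r\ge r_1$. This is possible for large $r_1$, because then
\[
\partial_rS(0,\vartheta)<\frac{\cosh r_1-S(0,\vartheta)}{r_1}<\sinh r_1 .
\]
The resulting surface $X'$ has negative curvature and hyperbolic funnels as ends.

Let $\chi$ equal $1$ near $K_X$ and be supported in the interior of $X_0$, where $f=0$. Let $w$ be supported in $X_0$. Every point of $S^*X\setminus K$ leaves $X_0$ in the past or in the future. Elliptic and propagation estimates therefore give
\[
\|(1-\chi)w\|+h^{-1}\|[Q,\chi]w\|\le Ch^{-1}\|Qw\|+O(h^\infty)\|w\| .
\]
On the support of $\chi$, the operators $Q$ of $X$ and of $X'$ differ by a constant of size $O(h^2)$. Tao's estimate on $X'$ gives
\[
\|\chi w\|\le Ch^{-1}|\log h|\big(\|Q(\chi w)\|+h^2\|\chi w\|\big).
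\]
Combining the two inequalities, we get $\|w\|\le Ch^{-1}|\log h|\,\|Qw\|$ for small $h$.\qed

\end{document}
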